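# The higher-order bulk–boundary spectral sequence of a convex crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polo Ojito, Prodan and Stoiber showed that higher-order bulk–boundary correspondences are differentials of a spectral sequence in operator K-theory, and left their systematic computation open. We identify this spectral sequence with that of an explicit filtered space, for every convex lattice crystal, point group and symmetry class. Every bulk differential becomes a pull-back in topological K-theory. We deduce shape-independent criteria for corner modes in all classes and for hinge modes of all insulators. We also settle the conjecture that higher differentials vanish without point symmetry. It is true in the complex classes. In the real classes in dimension $d$, it fails at exactly the orders $2,\dots,d-1$.

## 1. Setting and results

### 1.1 Setting

Let $L$ be a lattice in a Euclidean space $V$ of dimension $d$, with dual lattice $L^*\subset V$. Let a finite group $\Gamma$ act orthogonally on $V$, preserving $L$. The action need not be faithful. Fix a twist $(\phi,c,\tau)$ of $\Gamma$ as in [1]. For a real $\Gamma$-$C^*$-algebra $A$, put
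$$\mathbf K_q(A)={}^\phi K^\Gamma_{q,c,\tau}(A\otimes_{\mathbb R}\mathbb C).$$
Write $\mathbf K^H$ for the corresponding theory of a subgroup $H$. Algebras are real unless stated otherwise.

A crystal shape is a finite $\Gamma$-invariant fan $\Sigma$ of strongly convex cones generated by vectors of $L^*$. Let $n_1,\dots,n_N\in L^*$ be the primitive generators of its rays. A cone $\sigma$, with dual cone $\sigma^\vee$, defines the pattern $L\cap\sigma^\vee$. This pattern has a boundary of codimension $\dim\sigma$.

If $\Sigma$ is the inner normal fan of a convex lattice polytope $P$, these are the patterns seen near the faces of $L\cap nP$ as $n\to\infty$. Such a fan is *complete*: its support $|\Sigma|$ is $V$. Incomplete fans give the quarter and wire geometries of [1], as well as selections of faces.

Let $A_r$ be the real groupoid $C^*$-algebra, as defined in [1], of the transversal
$$\Xi_r=\{(L\cap\sigma^\vee)-\ell:\ \dim\sigma\le r,\ \ell\in L\cap\sigma^\vee\}.$$
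We obtain a cofiltration $A_d\twoheadrightarrow\dots\twoheadrightarrow A_0=C^*L$ with boundary ideals $B_r=\ker(A_r\to A_{r-1})$.

A bulk class $x\in\mathbf K_q(C^*L)$ is *$r$-gappable* if it lifts to $\mathbf K_q(A_r)$. If $x$ is $(r-1)$-gappable, the boundaries of its lifts to $A_{r-1}$ form a coset $\delta^r(x)$ in $\mathbf K_{q-1}(B_r)$. We say that $x$ has *order $r$* if $\delta^r(x)\neq0$, that is, if it is $(r-1)$-gappable but not $r$-gappable.

### 1.2 Previous results

The main theorem of [1] (Theorem 1.3) says that the maps $\delta^r$ are differentials of the spectral sequence of this cofiltration and that they enumerate the protected boundary states. It does not compute them. The authors note that they "elude systematic computation".

- Using adiabatic models [2], the authors of [1] find the image of $\delta^2$ for a square wire with inversion, $C_2T$ or $C_4T$ symmetry. A quadrant with a reflection is treated in [1, 3]; see the remark in §5.
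- They prove $\delta^2=0$ for the square wire without symmetry. They conjecture that without spatial symmetry all higher-order maps vanish, for all polyhedral geometries [1, §5.1].
- Hayashi [4], following [5], proves indicator formulas for inversion-symmetric rectangles and rectangular prisms. The boundary Hamiltonians there are compressions of the bulk Hamiltonian, and other shapes are left open.
- For a single flat boundary, Mathai and Thiang [6] showed that T-duality turns the boundary map into a restriction map.
- Without symmetry, Alldridge [7] identified the index complex of the continuous Wiener–Hopf algebra of a polyhedral cone with a cellular complex. Cuntz [8] computed the K-theory for lattice cones in dimension two.

In physics, higher-order phases are classified by Dirac-mass and cell-decomposition arguments [9, 10]. To my knowledge, there was no general theorem relating these to the maps $\delta^r$.

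### 1.3 New results

Let $T=V/L$ be the real-space torus, and let $T_\sigma\subset T$ be the image of $\sigma^\perp$. Define
$$\Lambda_r=\bigcup_{\dim\sigma\le r}\sigma\times T_\sigma\ \subset V\times T,\qquad Y_r=\{(\xi,t)\in\Lambda_r:|\xi|=1\}.$$
Let $\pi_r:Y_r\to T$ be the projection. The space $\Lambda_d$ is the Fang–Liu–Treumann–Zaslow skeleton of toric mirror symmetry [11].

Let $Cl(V)$ be the graded Clifford algebra with $v^2=|v|^2$. For a locally compact $\Gamma$-space $Z$, put
$$h_q(Z)=\mathbf K_q(C_0(Z)\otimes Cl(V)).$$
This is twisted equivariant topological K-theory with compact supports.

**Theorem A.** *There are isomorphisms*
$$\mathbf K_q(A_r)\cong h_q(\Lambda_r),\qquad \mathbf K_q(B_r)\cong h_q(\Lambda_r\setminus\Lambda_{r-1})$$
*which form an isomorphism of exact couples, and hence of spectral sequences. For $r=0$, the isomorphism $x\mapsto x^\vee\in h_q(T)$ does not depend on $\Sigma$. Moreover:*

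1. *$x$ is $r$-gappable if and only if $\pi_r^*x^\vee=0$.*
2. *If $x$ is $(r-1)$-gappable, then $\delta^r(x)$ is, up to a universal sign, the set of preimages of $\pi_r^*x^\vee$ under*
$$\mathbf K_{q-1}(B_r)\cong h_q(Y_r\setminus Y_{r-1})\longrightarrow h_q(Y_r).$$

Define the *strong index* $\nu(x)\in\mathbf K_q(Cl(V))$ as the restriction of $x^\vee$ to $0\in T$. We will see that it is the usual index pairing with the position operator, taken equivariantly. Let $\iota:\mathbb R\to Cl(V)$ be the unit.

Filtering $|\Sigma|$ by skeleta gives a *cellular spectral sequence* in the theory $h$, with bulk differentials $\delta^r_{\rm cell}$. It does not involve $L$, and it is of the kind used in [10].

**Theorem B.** *The cellular spectral sequence is a direct summand of the spectral sequence of [1]. On the bulk column, the projection onto it is $\nu$. Let $x\in\mathbf K_q(C^*L)$ be $(r-1)$-gappable, where $r\ge1$ and either*

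- *$r=d$, or*
- *$r=d-1$ and $\mathbf K^{\Gamma_\sigma}_{q-1}(\mathbb R)=0$ for the stabilizer $\Gamma_\sigma$ of every $(d-1)$-dimensional cone.*

*Then $\delta^r(x)=\delta^r_{\rm cell}(\nu(x))$. If $\Sigma$ is complete, then*
$$x\text{ is $d$-gappable}\iff \nu(x)\in\iota_*\mathbf K_q(\mathbb R).\tag{1}$$
*For insulators, meaning $c=0$ and $q=0$, the condition on stabilizers always holds, and $\delta^d=0$.*

The right side of (1) does not mention the shape. Thus (1) decides whether a three-dimensional insulator with gappable faces has protected hinge modes, for every magnetic point group and every convex lattice polytope.

For unitary symmetries the criterion is numerical. Suppose the twist is trivial, so that $x\in K_\Gamma^{-q}(\hat L)$, where $\hat L=V/2\pi L^*$ is the Brillouin torus. For $g\in\Gamma$, put
$$I_g(x)=\int_{\hat L^g}\ \sum_\zeta \zeta\,\mathrm{ch}(x_\zeta).$$
Here $x_\zeta$ is the part of $x|_{\hat L^g}$ on which $g$ acts by $\zeta$. All components of $\hat L^g$ are oriented by one orientation of $V^g$, and isolated points count positively.

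**Corollary C.** *Let the twist be trivial and $\Sigma$ complete.*

1. *(Class AIII.) A $(d-1)$-gappable $x\in K^{-1}_\Gamma(\hat L)$ has order $d$ if and only if $I_g(x)\ne0$ for some $g$.*
2. *(Class A, $d\ge2$.) A $(d-2)$-gappable $x\in K^0_\Gamma(\hat L)$ is $d$-gappable if and only if there is a virtual character $\chi$ of $\Gamma$ with $I_g(x)=\det(1-g)\chi(g)$ for all $g$. Otherwise it has order $d-1$.*
3. *Let $d=3$ and $\Gamma=\{\pm1\}$. A class $x\in K^0_\Gamma(\hat L)$ with zero Chern numbers has order $2$ if and only if $\sum_k n_-(k)\not\equiv0\pmod 4$. Here $n_-(k)$ counts the odd states at the eight invariant momenta $k$. The same holds for every centrally symmetric convex wire.*

Part 3 extends Hayashi's hinge formula to all convex lattice shapes and all symmetric boundary conditions. For the square wire it is the formula conjectured in [1, §5.3].

**Theorem D.** *Suppose there is no point symmetry, so that $\mathbf K$ is complex K-theory or $KO$. Let $r\ge2$.*

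1. *In the complex case, $\delta^r=0$ for every fan.*
2. *In the real case, $2\delta^r=0$. Moreover $\delta^r=0$ if $r\ge d$, or if $L^*/\sum_i\mathbb Zn_i$ has no $2$-torsion.*
3. *Whenever $2\le r\le d-1$, there are a lattice $L\subset\mathbb R^d$, a cube with vertices in $L$, and a class in $KO_2(C^*L)$ of order exactly $r$.*

The classes in part 3 are stacks of Kitaev chains (class D). The smallest example is a cube cut from the face-centred cubic lattice, with chains parallel to an edge. Its faces can be gapped, but then its hinges cannot all be gapped. As throughout [1], boundary conditions are asymptotically invariant under the lattice translations along each face and hinge.

Non-convex corners, irrational faces and disorder are not treated here.

## 2. Duality

We use two standard facts.

**(F1)** The theory $\mathbf K_*$ is defined on separable graded real $\Gamma$-algebras and is functorial for $KKO^\Gamma$. It has long exact sequences for extensions of nuclear algebras, and it satisfies the induction and Green–Julg isomorphisms. See [12] and [1, Appendix].

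**(F2)** Let $G=L\rtimes\Gamma$ act affinely on $V$. Clifford multiplication by $v(1+|v|^2)^{-1/2}$ defines an invertible element
$$\beta\in KKO^G(\mathbb R,\,C_0(V)\otimes Cl(V)).$$
This is Kasparov's Dirac–dual Dirac theorem for the amenable group $V\rtimes O(V)$, restricted to $G$ [13, §§4–5]. Restricted further to $\Gamma$, it is equivariant Bott periodicity.

Let $Z$ be a second countable locally compact $G$-space. Tensor $\beta$ with $C_0(Z)$ and take crossed products by $L$. The diagonal action of $L$ on $Z\times V$ is free and proper, so $C_0(Z\times V)\rtimes L$ is $\Gamma$-equivariantly Morita equivalent to $C_0((Z\times V)/L)$. We obtain an isomorphism
$$\Theta_Z:\mathbf K_q(C_0(Z)\rtimes L)\xrightarrow{\ \cong\ }h_q((Z\times V)/L).\tag{2}$$
It is natural for proper maps and open inclusions, and it commutes with suspension.

It therefore commutes with boundary maps. Indeed, for a closed invariant $Z'\subset Z$, put $C=Z\times\{0\}\cup Z'\times[0,\infty)$. In both theories the boundary map is obtained from the open inclusions
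$$Z'\times(0,\infty)\hookrightarrow C\hookleftarrow Z\setminus Z',$$
the second of which induces an isomorphism.

Define $x^\vee=\Theta_{\rm pt}(x)$. This is crystallographic T-duality; compare [14]. Restricting to $0\in T$ amounts to restricting $\beta$ to $L\subset V$. Since $c_0(L)\rtimes L=\mathbb K(\ell^2L)$, the index $\nu(x)$ is the Kasparov product of $x$ with
$$\lambda=\Big[\ell^2(L)\otimes Cl(V),\ \sum_j X_j\otimes e_j\Big]\in KKO^\Gamma(C^*L,Cl(V)).\tag{3}$$
Here $(e_j)$ is an orthonormal basis and the $X_j$ are the position operators.

Call $x$ *on-site* if it comes from some $a\in\mathbf K_q(\mathbb R)$ through the unit of $C^*L$. The operator in (3) is invertible away from the site $0$. Hence $\nu(x)=\iota_*a$ for on-site classes.

## 3. Proof of Theorem A

### Step 1. A partial compactification

Let $\overline{\mathbb R}=(-\infty,\infty]$. For $v\in V$ and $\sigma\in\Sigma$, define $v^\sigma\in\overline{\mathbb R}^N$ by
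$$(v^\sigma)_i=\begin{cases}\langle n_i,v\rangle&\text{if } n_i\in\sigma,\\ \infty&\text{otherwise.}\end{cases}$$
The set $\overline V_\sigma=\{v^\sigma:v\in V\}$ is a copy of $V/\sigma^\perp\cong\operatorname{span}\sigma$. Put $\overline V=\bigsqcup_\sigma\overline V_\sigma$, with the subspace topology. The group $V$ acts by $(y+v)_i=y_i+\langle n_i,v\rangle$, and $\Gamma$ permutes the coordinates. For a single cone this is the familiar Wiener–Hopf construction; see [7].

**Lemma 1.**

(a) *If $v_k^\sigma\to y$ in $\overline{\mathbb R}^N$, then $y=v^{\sigma'}$ for some $v$ and some face $\sigma'$ of $\sigma$, and $v_k\to v$ modulo $\sigma'^\perp$. In particular, $\overline V$ is closed.*

(b) *The map $\mu(y)=\sum_i e^{-y_i}n_i$ is a $\Gamma$-homeomorphism $\overline V\to|\Sigma|$. It takes $\overline V_\sigma$ onto the relative interior $\sigma^\circ$.*

*Proof.* (a) Let $I=\{i:y_i<\infty\}$. Write $v_k=v_k'+v_k''$, with $v'_k$ in the span of $\{n_i:i\in I\}$ and $v_k''$ orthogonal to it. Then $v_k'$ converges to some $v$. For large $k$, the form $\langle\cdot,v_k''\rangle$ vanishes on the $n_i$ with $i\in I$ and is positive on the other generators of $\sigma$. So $I$ indexes the rays of a face $\sigma'$, and the claim follows.

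(b) This is the usual moment-map argument. On $\operatorname{span}\sigma$, the map $v\mapsto\mu(v^\sigma)$ is minus the gradient of the strictly convex function
$$f(v)=\sum_{n_i\in\sigma}e^{-\langle n_i,v\rangle}.$$
It is therefore injective, and its image lies in $\sigma^\circ$. Conversely, write $\xi\in\sigma^\circ$ as $\sum_{n_i\in\sigma}c_in_i$ with all $c_i>0$. Then $f+\langle\xi,\cdot\rangle$ is proper and bounded below. At its minimum, $\mu(v^\sigma)=\xi$.

Thus $\mu$ is a continuous equivariant bijection. Strong convexity of the finitely many cones gives a constant $C$ with $\sum_i e^{-y_i}\le C|\mu(y)|$. Since $\overline V$ is closed, $\mu$ is proper, and hence a homeomorphism. ∎

### Step 2. The groupoid

Let $X=\{\ell^\sigma:\ell\in L,\ \sigma\in\Sigma\}$, and let $X_r$ be the part with $\dim\sigma\le r$. By rationality each $L+\sigma^\perp$ is closed in $V$. So each $X_r$ is closed, by Lemma 1(a).

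Consider the map
$$y\longmapsto\{\ell\in L:\ y+\ell\in[0,\infty]^N\}.$$
It sends $\ell^\sigma$ to $(L\cap\sigma^\vee)-\ell$. It is continuous on $X$, because finite coordinates are integers. It is also injective: $\sigma$ is the set of linear forms bounded below on the pattern, and $-y_i$ is the minimum of $n_i$ on the pattern when $n_i\in\sigma$.

It therefore identifies the compact open set $X_r\cap[0,\infty]^N$ with $\Xi_r$. The groupoid of [1] becomes the restriction of $X_r\rtimes L$ to this set. The set is $\Gamma$-invariant, and it meets every orbit because $\sigma^\vee$ has nonempty interior. Hence $A_r$ is an invariant full corner of $C_0(X_r)\rtimes L$, compatibly in $r$.

By (2), our exact couple is now that of the filtered space $(X\times V)/L$ in the theory $h$.

### Step 3. Deformation to the skeleton

Define the $\Gamma$-space
$$W=\{(v^\sigma,t,s)\in\overline V\times T\times[0,1]:\ t+[sv]\in T_\sigma\}.$$
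The condition depends on $v$ only modulo $\sigma^\perp$. If $\sigma'$ is a face of $\sigma$, then $T_\sigma\subset T_{\sigma'}$. So Lemma 1(a) shows that $W$ is closed, as is its part $W_r$ with $\dim\sigma\le r$. Let $W^s$ be the fibre over $s$.

At $s=0$, the map $\mu\times\mathrm{id}$ identifies $W^0_r$ with
$$\bigsqcup_{\dim\sigma\le r}\sigma^\circ\times T_\sigma=\Lambda_r.$$

At $s=1$, we have $(y,[u])\in W^1$ if and only if $y+u\in X$. Thus $[y,u]\mapsto(y-u,[u])$ is a filtered $\Gamma$-homeomorphism $(X\times V)/L\to W^1$.

Choose $v$ in $\operatorname{span}\sigma$. The map $(v^\sigma,t,s)\mapsto(v,t+[sv],s)$ is then a $\Gamma$-homeomorphism
$$W_r\setminus W_{r-1}\cong\Big(\bigsqcup_{\dim\sigma=r}\operatorname{span}\sigma\times T_\sigma\Big)\times[0,1].$$
So restriction to either end is an isomorphism on $h_*(W_r\setminus W_{r-1})$. By induction on $r$ and the five lemma, it is also an isomorphism on $h_*(W_r)$.

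Restrictions commute with all maps of the exact couples. This gives the required isomorphism. For $r=0$ we have $W_0=T\times[0,1]$, so the bulk isomorphism is $x\mapsto x^\vee$.

### Step 4. The differentials

The map $Y_r\times[0,\infty)\to\Lambda_r$, $((\xi,t),s)\mapsto(s\xi,t)$, is proper. It equals $\pi_r$ at $s=0$, and it identifies $Y_r\times(0,\infty)$ with $\Lambda_r\setminus T$. By naturality, the boundary map
$$\partial:h_q(T)\to h_{q-1}(\Lambda_r\setminus T)\cong h_q(Y_r)$$
is $\pm\pi_r^*$. Exactness proves statement 1.

Let $\tilde x\in h_q(\Lambda_{r-1})$ lift $x^\vee$. By naturality, its boundary in $h_{q-1}(\Lambda_r\setminus\Lambda_{r-1})$ maps to $\partial x^\vee$. As the lift varies, this boundary varies by the image of
$$h_q(\Lambda_{r-1}\setminus T)\to h_{q-1}(\Lambda_r\setminus\Lambda_{r-1}).$$
That image is exactly the kernel of the map to $h_{q-1}(\Lambda_r\setminus T)$. This proves statement 2. ∎

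## 4. Proof of Theorem B

Consider the inclusion $|\Sigma|\to\Lambda_d$, $\xi\mapsto(\xi,0)$, and the projection $\Lambda_d\to|\Sigma|$. Both are proper and equivariant, and both preserve strata. Their composite is the identity of $|\Sigma|$.

The exact couple therefore splits into the cellular one and a complement. On the bulk column the projection is $\nu$. Column $p$ of the first page of the complement is
$$h_*\Big(\bigsqcup_{\dim\sigma=p}\sigma^\circ\times(T_\sigma\setminus\{0\})\Big).\tag{4}$$

For $p=d$ the space in (4) is empty.

For $p=d-1$ we have $T_\sigma=\mathbb Re/\mathbb Ze$ for a lattice vector $e$, on which $\Gamma_\sigma$ acts by signs. The map $[se]\mapsto\cot(\pi s)e$ identifies $T_\sigma\setminus\{0\}$ equivariantly with $\sigma^\perp$. Lemma 1(b) identifies $\sigma^\circ$ with $\operatorname{span}\sigma$. So $\sigma^\circ\times(T_\sigma\setminus\{0\})\cong V$ as a $\Gamma_\sigma$-space. By induction from $\Gamma_\sigma$ and Bott periodicity, (4) equals
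$$\bigoplus_{[\sigma]}\mathbf K_*^{\Gamma_\sigma}(\mathbb R),$$
where the sum runs over orbits of cones.

Under either hypothesis, the complement thus vanishes in degree $q-1$ in all columns $p\ge r$. It follows that $\delta^r(x)=\delta^r_{\rm cell}(\nu(x))$, and that
$$x\text{ is $d$-gappable}\iff\nu(x)\text{ lifts to }h_q(|\Sigma|).\tag{5}$$
If $|\Sigma|=V$, then $\beta$ identifies $\mathbf K_q(\mathbb R)$ with $h_q(V)$. Its restriction to $0$ is $\iota$. This proves (1).

Finally, suppose $c=0$. By Green–Julg, $\mathbf K^H_{-1}(\mathbb R)$ is $KO_{-1}$ of a finite-dimensional ungraded real $C^*$-algebra. Such an algebra is a sum of matrix algebras over $\mathbb R$, $\mathbb C$ and $\mathbb H$, and $KO_{-1}$ vanishes for each. This verifies the condition on stabilizers. It also gives
$$\mathbf K_{-1}(B_d)\cong\bigoplus_{[\sigma],\ \dim\sigma=d}\mathbf K^{\Gamma_\sigma}_{-1}(\mathbb R)=0,$$
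so $\delta^d=0$. ∎

## 5. Proof of Corollary C

In this section the twist is trivial and algebras are complex.

**Lemma 2.** *$\nu(x)=0$ if and only if $I_g(x)=0$ for all $g\in\Gamma$.*

*Proof.* The Fourier transform takes (3) to the class $D_{\hat L}\in KK^\Gamma(C(\hat L),Cl(V))$ of the flat Dirac operator. The same operator on $V$ gives a class $D_V\in KK^\Gamma(C_0(V),Cl(V))$, which is invertible by Bott periodicity. Define $y(x)\in K^*_\Gamma(V)$ by $y(x)\otimes D_V=\nu(x)$.

Define $I_g$ on $K^*_\Gamma(V)$ by the same formula as before, integrating over $V^g$. We claim that
$$I_g(y(x))=I_g(x).$$

To prove this, restrict to $H=\langle g\rangle$. Both sides are $R(H)$-linear in $x$, where $R(H)$ acts on $\mathbb C$ by evaluation at $g$. By Segal's localization theorem [15], it suffices to treat classes supported in a tubular neighbourhood $Z\times U$ of a component $Z$ of $\hat L^g$. Here $U$ is a small ball in $(V^g)^\perp$.

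Since $Z$ is a torus with trivial action, these classes are sums of products $a\times b$, with $a\in K^*(Z)$ and $b\in K^*_H(U)$. Dirac classes are compatible with products and with restriction to open sets. Hence $y(a\times b)=a'\times b$, where $a'\in K^*(V^g)$ has the same Dirac index as $a$. The index theorem on these flat spaces gives
$$\int_{V^g}\mathrm{ch}\,a'=\int_Z\mathrm{ch}\,a.$$
Multiplying by the trace of $g$ on $b|_0$ proves the claim.

The group $K^*_\Gamma(V)$ is torsion-free, since it is the K-theory of the finite-dimensional graded complex algebra $Cl(V)\rtimes\Gamma$. The equivariant Chern character
$$K_\Gamma^*(V)\otimes\mathbb C\to\bigoplus_gH^*_c(V^g;\mathbb C)$$
is injective [16]. Each summand on the right is detected by integration. So the numbers $I_g$ detect $y(x)$. ∎

**Parts 1 and 2.** By (1) and Lemma 2, $x$ is $d$-gappable if and only if some on-site class $a$ has $I_g(a)=I_g(x)$ for all $g$. In odd degree the only on-site class is $0$, which gives part 1.

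In even degree, $a$ is a virtual representation, with character $\chi$. If $V^g\neq0$, then $I_g(a)=0=\det(1-g)$. Otherwise $\hat L^g$ consists of $\det(1-g)$ points. In both cases $I_g(a)=\det(1-g)\chi(g)$. Together with $\delta^d=0$, this gives part 2.

**Part 3.** Inversion permutes the rays freely. So by Theorem A, 1-gappability is a non-equivariant condition. For a polytope or a wire, the $n_i$ span a space of dimension at least $2$. By §6, the non-equivariant 1-gappable classes in $K^0(\hat L)$ then form an infinite cyclic group. This group contains the primitive class $[1]$. So $x$ is 1-gappable exactly when its Chern numbers vanish.

We have $I_1(x)=0$, since $d$ is odd, and
$$I_{-1}(x)=8\operatorname{rank}x-2\sum_kn_-(k).$$
The condition in part 2 says that $I_{-1}(x)\in8\mathbb Z$. This proves the claim for complete fans.

For a wire, $|\Sigma|$ is a plane. Its complement is a free orbit of open half-spaces, so $h_{-1}(V\setminus|\Sigma|)=K_{-1}(\mathbb C)=0$. Thus $h_0(V)\to h_0(|\Sigma|)$ is onto, and (5) again reduces to (1). ∎

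**Remark (a correction).** Take the quadrant with the diagonal reflection $g$, in class AIII. The space $Y_2$ has a fixed point over $0\in T$, so every 2-gappable class has $\nu=0$. The 1-gappable class $[u_{\mathcal C}]$ of [1, §4.1] has winding numbers $1$ and $-1$ in the two mirror eigenspaces, so $I_g=\pm2$. Hence $\delta^2[u_{\mathcal C}]$ has infinite order, whereas [1, 3] report order two.

The discrepancy lies in the index of the edge generator. That generator lifts to the isometry which shifts the sites $(n,0)$ and $(0,n)$, $n\ge1$, outwards and fixes all others. Its cokernel is spanned by the sites $(1,0)$ and $(0,1)$. This is the regular representation, not twice the trivial one.

## 6. Proof of Theorem D, parts 1 and 2

Now $h_q(Z)$ is $K^{d-q}(Z)$ or $KO^{d-q}(Z)$. We may assume that $\Sigma$ has a ray. Write $T_i$ for the subtorus of the ray through $n_i$. By Theorem A, $x$ is 1-gappable if and only if $x^\vee$ vanishes on each $T_i$.

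Choose a basis $a_1,\dots,a_d$ of $L^*$ such that $a_1,\dots,a_k$ is a basis of $L^*\cap\operatorname{span}\{n_i\}$. Let $M$ be the index of $\sum_i\mathbb Zn_i$ in this sublattice. In the real case, assume for now that $M$ is odd.

Let $\omega$ be the pull-back, under $(a_1,\dots,a_k):T\to(\mathbb R/\mathbb Z)^k$, of the product of the $k$ degree-one circle generators. This product can be supported in a small ball around any chosen point. The images of the $T_i$ are finitely many proper subtori, so we can choose the ball to miss them. Thus $\omega$ vanishes on $\bigcup_iT_i$, and $\pi_d^*\omega=0$. Every multiple of $\omega$ therefore corresponds to a $d$-gappable class.

Conversely, let $z\ne0$ vanish on each $T_i$. The Atiyah–Hirzebruch spectral sequence of a torus collapses. So $z$ has a leading term
$$\bar z\in H^j(T;A)=\textstyle\bigwedge^jL^*\otimes A,\qquad A=\mathbb Z\text{ or }\mathbb Z/2,$$
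where $\mathbb Z/2$ occurs only in the real case. Its restriction to $H^j(T_i;A)=\bigwedge^j(L^*/\mathbb Zn_i)\otimes A$ is zero. Hence $n_i\wedge\bar z=0$ for all $i$.

It follows that $Ma_l\wedge\bar z=0$ for $l\le k$. Multiplication by $M$ is injective on $A$, so $a_l\wedge\bar z=0$. Thus $\bar z$ is divisible by $a_1\wedge\dots\wedge a_k$, the leading term of $\omega$. Subtracting a multiple of $\omega$ raises the filtration of $z$. After finitely many steps we find that $z$ is a multiple of $\omega$.

So the 1-gappable classes correspond exactly to the ideal generated by $\omega$, and all of them are $d$-gappable. This proves part 1, and the case of odd $M$ in part 2.

Now let $M$ be arbitrary and let $x$ be a 1-gappable real class. Its complexification is $d$-gappable. Realification composed with complexification is multiplication by $2$, so $2x$ is $d$-gappable. Hence $2\delta^r=0$.

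Finally, $\nu(x)=0$ because $0\in T_i$. Theorem B then gives $\delta^d=0$ for $d\ge2$. For $r>d$ the target of $\delta^r$ is zero. ∎

## 7. Proof of Theorem D, part 3

### The example

First let $d=r+1$. Let $m$ be the least power of $2$ with $m\ge r$. Put $b=m-r$ and $a=d-b$. Since $m<2r$,
$$a\ge2,\qquad a+2b=m+1.$$
Define $w:\mathbb Z^d\to\mathbb Z$ and $L$ by
$$w(u)=u_1+\dots+u_a+2(u_{a+1}+\dots+u_d),\qquad L=w^{-1}(m\mathbb Z).$$
Take the cube $[0,m]^d$. Its normals are $\pm e_i$. They are primitive in $L^*$, because $a\ge2$ ensures that every coordinate takes the value $1$ on $L$.

Let $\eta$ generate $KO_1(\mathbb R)=\mathbb Z/2$, and let $U_\ell\in C^*L$ be translation by $\ell$. We show that the stack of Kitaev chains
$$x=\eta\,[U_{me_1}]\in KO_2(C^*L)$$
has order $r$. For $r=2$, the lattice $L$ is face-centred cubic.

### Reduction to algebra

For a totally disconnected locally compact $L$-space $Z$, there is Kasparov's spectral sequence [13, §6.10]
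$$E^2_{i,j}=H_i\big(L;\,C_c(Z,\mathbb Z)\otimes KO_j(\mathbb R)\big)\ \Longrightarrow\ KO_{i+j}(C_0(Z)\rtimes L).$$
It comes from (2) by filtering $T$ by skeleta, and it is natural under restriction to closed invariant subsets.

No differential leaves $E_{1,1}$. So every class in $H_1(L;C_c(Z,\mathbb F_2))$ represents the leading term of an element of the filtration step $F_1KO_2$.

When $Z$ is a point, the sequence collapses. The class $\eta[U_\ell]$ lies in $F_1$ and has leading term $\ell\in H_1(L;\mathbb F_2)=L/2L$. The subgroup $F_0KO_2$ is generated by $\eta^2[1]$, which lifts to all the unital algebras $A_j$.

We use the following notation:
$$R=\mathbb F_2[z_1^{\pm1},\dots,z_d^{\pm1}],\qquad p_k=\prod_{i\le k}(1-z_i).$$
Let $\epsilon:R\to\mathbb F_2$ be evaluation at $z=(1,\dots,1)$. Let $w_*:R\to\mathbb F_2[t^{\pm1}]$ send $z^u$ to $t^{w(u)}$.

A 1-chain of $L$ with coefficients in $R$ is a finite sum $\gamma=\sum_\alpha[\ell_\alpha]\otimes f_\alpha$. Its boundary and its image under $\epsilon$ are
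$$\partial\gamma=\sum_\alpha(z^{\ell_\alpha}-1)f_\alpha,\qquad \ell(\gamma)=\sum_\alpha\epsilon(f_\alpha)\ell_\alpha\in L/2L.$$
Since $m$ is a power of $2$, we have $t^m-1=(1+t)^m$. Dividing each $t^{w(\ell_\alpha)}-1$ by $t^m-1$ gives
$$w_*(\partial\gamma)=(1+t)^mg_\gamma(t),\qquad g_\gamma(1)=\frac{w(\ell(\gamma))}{m}\bmod2.\tag{6}$$

### The class $x$ is $(r-1)$-gappable

Put $f=p_r$ if $b=0$, and $f=(1+z_1)p_r$ if $b>0$. The weights of $w$ sum to $m+1$, so in both cases $w_*(f)=(1+t)^m$.

The quotient of $R$ by the elements $z^\ell-1$, $\ell\in L$, is $\mathbb F_2[t]/(t^m-1)$. Hence $f=\partial\gamma$ for some chain $\gamma$, and $g_\gamma=1$.

Let $\ell\in L$ represent $\ell(\gamma)$. Its coordinates modulo $2$ are the first partial derivatives of $f$ at $(1,\dots,1)$. These vanish because $r\ge2$, so $\ell\in2\mathbb Z^d$. By (6), $w(\ell)/m$ is odd. Therefore $(\ell-me_1)/2\in L$, that is, $\ell(\gamma)=me_1$ in $L/2L$.

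Define an $L$-equivariant linear map $\Phi:R\to C_c(X_{r-1},\mathbb F_2)$ by
$$\Phi(z^u)=\text{the indicator of }\{y:\ y_i\ge\langle n_i,u\rangle\text{ for all }i\}.$$
Its value at the bulk point is $\epsilon$.

A point $y\in X_{r-1}$ has at most $r-1$ finite coordinates. So for some $k\le r$, both coordinates belonging to $\pm e_k$ are infinite. Then $\Phi(z^u)(y)$ does not depend on $u_k$. Since $1+z_k$ divides $f$, we get $\Phi(f)(y)=0$.

Thus $\Phi(f)=0$, and $\Phi(\gamma)$ is a cycle. It gives an element of $F_1KO_2(C_0(X_{r-1})\rtimes L)$ whose bulk image has leading term $me_1$. That image equals $x$ modulo $\eta^2[1]$. So $x$ is $(r-1)$-gappable.

### The class $x$ is not $r$-gappable

Let $Z\subset X_r$ be the closed invariant subset belonging to the proper faces of the positive orthant. Put $\overline{\mathbb Z}=\mathbb Z\cup\{\infty\}$ and view $Z$ inside $\overline{\mathbb Z}^d$. A point $y$, with finite coordinates indexed by $I$, lies in $Z$ exactly when $I\ne\{1,\dots,d\}$ and $y_I$ is the projection of a vector of $L$.

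If $I$ omits an index $\le a$, the last condition always holds. If $I$ is proper and contains $1,\dots,a$, it says that $y_1+\dots+y_a$ is even. The complement of $Z$ is therefore the disjoint union of the open sets
$$O_1=\{y\in\mathbb Z^a\times\overline{\mathbb Z}^b:\ y_1+\dots+y_a\text{ odd}\},\qquad O_0=\{y\in\mathbb Z^d:\ y_1+\dots+y_a\text{ even}\}.$$

The indicators of the sets $\{y\ge u\}$, $u\in\mathbb Z^d$, form a basis of $C_c(\overline{\mathbb Z}^d,\mathbb Z)$. Identify them with the monomials $z^u$. Then:

- $C_c(O_1,\mathbb Z)$ has basis $\{z^up_a:\ w(u)\text{ odd}\}$;
- $C_c(O_0,\mathbb Z)$ has basis $\{z^up_d:\ w(u)\text{ even}\}$.

The group $L$ permutes all three bases freely. Hence
$$0\to C_c(O_1,\mathbb Z)\oplus C_c(O_0,\mathbb Z)\to C_c(\overline{\mathbb Z}^d,\mathbb Z)\to C_c(Z,\mathbb Z)\to0$$
is a free resolution over $\mathbb Z[L]$. Its last term is torsion-free, so it remains exact modulo $2$. It follows that $E^2_{i,j}=0$ for $i\ge2$. Thus all of $KO_2(C_0(Z)\rtimes L)$ lies in $F_1$.

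Suppose $x$ were $r$-gappable. Restrict a lift to $Z$ and take its leading term. We obtain a chain $\gamma$ with coefficients in $R$ such that
$$\ell(\gamma)=me_1,\qquad \partial\gamma\in C_c(O_1,\mathbb F_2)\oplus C_c(O_0,\mathbb F_2).$$
By (6), $g_\gamma(1)=1$. By the description of the bases, there are Laurent polynomials $f_0,f_1$ with
$$(1+t)^mg_\gamma=(1+t)^a\big(tf_1(t^2)+(1+t^2)^bf_0(t^2)\big).$$
Since $m+1=a+2b$, this is equivalent to
$$(1+t^2)^b(1+t)g_\gamma=(1+t^2)\big(tf_1(t^2)+(1+t^2)^bf_0(t^2)\big).$$

Take the terms of even degree and cancel $(1+t^2)^b$. The even part of $(1+t)g_\gamma$ is then $(1+t^2)f_0(t^2)$, which vanishes at $t=1$. But the value of this even part at $t=1$ is the sum of all coefficients of $g_\gamma$, namely $g_\gamma(1)=1$. This contradiction shows that $x$ has order $r$.

### Higher dimensions

For $d>r+1$, take the lattice $L\times\mathbb Z^{d-r-1}$ and the cube $[0,m]^d$. Its transversal is the product of the transversals of the two factors. Write $A'_j$ for its algebras.

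The map $f\mapsto f\otimes1$ induces compatible homomorphisms $A_j\to A_j'$. They have compatible left inverses: restrict the second factor to its bulk point, and apply the trivial character of $\mathbb Z^{d-r-1}$. So the image of $x$ is $j$-gappable exactly when $x$ is, and it again has order $r$. ∎

These examples have $\nu(x)=0$. With $d=r+1$ they show that the condition on stabilizers in Theorem B cannot be dropped.
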